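\documentclass[onecolumn,romanappendices]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,dsfont}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On Noncoherent Multiple-Antenna Block-Fading Channels: A Short Proof of the High-SNR Normal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

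\begin{abstract}
This paper gives a short proof of the high-SNR normal approximation of Qi and Koch for the noncoherent, multiple-input multiple-output (MIMO) Rayleigh block-fading channel. The information density is written exactly in terms of one integral over a matrix ball, and dominated convergence supplies its high-SNR behavior for both the achievability bound and the converse. Apart from Feinstein's bound and the Berry--Esseen theorem, only two classical facts on Wishart matrices are quoted. When the coherence interval exceeds the total number of antennas, the same formula also shows that unitary space-time modulation attains capacity and dispersion exactly at every sufficiently large signal-to-noise ratio (SNR).
\end{abstract}

\section{Introduction}
When packets are short, capacity overestimates the rate at which a wireless link can operate. For many channels, the loss is inversely proportional to the square root of the blocklength, with a coefficient determined by the \emph{channel dispersion} \cite{hayashi,ppv}. The resulting two-term expansion of the maximum coding rate is called the \emph{normal approximation}.

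For MIMO block-fading channels whose receiver knows the fading, this expansion is due to Collins and Polyanskiy \cite{collins}. The noncoherent case is harder because the optimal input distribution is generally not known. At high SNR, however, Zheng and Tse \cite{zheng} and Yang, Durisi, and Riegler \cite{yang} showed that \emph{unitary space-time modulation} (USTM) \cite{hochwald} approaches capacity, provided that the coherence interval $T$ is at least the total number of antennas. Lancho, Koch, and Durisi \cite{lancho} obtained a high-SNR normal approximation for single-antenna channels with $T>2$, and Qi and Koch \cite{qi} extended it to multiple antennas.

The proof in \cite{qi} is organized around the singular values of the channel output and takes ten appendices. In this paper, we work instead with the subspace spanned by a USTM input. In suitable coordinates, centered at the transmitted subspace, it is uniformly distributed on a matrix ball. The output density then becomes an integral that tends to a Gaussian integral and is dominated by one. This gives a single expansion of the information density, valid for all inputs, from which both bounds follow. Table~\ref{tab} compares the two proofs.

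\begin{table}[!ht]
\centering
\caption{Steps in the proof of the high-SNR normal approximation}
\label{tab}
\begin{tabular}{|p{3.3cm}|p{6.8cm}|p{5.6cm}|}
\hline
\textbf{Step} & \textbf{Qi \& Koch \cite{qi}} & \textbf{This paper}\\\hline\hline
Moments under USTM & convergence of the joint density of the singular values, results of \cite{zheng,yang}, Egoroff's theorem, truncation & one integral and dominated convergence (Lemma~\ref{lem:exp})\\\hline
Moments for other inputs & separate bound on a mismatched information density & the same lemma\\\hline
Optimization over codewords & two sub-codebooks, iterated bounds on the power, several regimes of power allocations & one Cauchy--Schwarz inequality and the maximum of a quadratic\\\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. The subspace viewpoint is that of \cite{zheng}, and the treatment of the integral is Laplace's method. The uniform law on the ball is a special case of the known law of a block of a Haar unitary matrix \cite{zyczkowski}, \cite[Sec.~3]{forrester}; a proof is included. The USTM output density serves as auxiliary density in the converse of \cite{lancho}. We reweight it on a rare event, which takes the place of the escape-to-infinity argument used for capacity in \cite{lapidoth,yang}. Trading mean against variance, with Chebyshev's inequality for codewords of small variance, is standard \cite{ppv,collins,qi}. The symmetry that evaluates the covariance in \eqref{eq:cov} is also used in \cite[App.~IX]{qi}.

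Section~\ref{sec:model} describes the channel, and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the normal approximation, with the integral treated in Appendix~\ref{app:exp}. Section~\ref{sec:concl} concludes the paper. Appendix~\ref{app:exact} proves the refinement to finite SNR, on which nothing else depends.

\subsection*{Notation}
Random matrices are set in boldface ($\mathbf X$) and deterministic ones in sans serif ($\sX$). A \emph{standard Gaussian} matrix has independent $\mathcal{CN}(0,1)$ entries. We write $(\cdot)^\He$ for the conjugate transpose, $\|\cdot\|$ for the Frobenius norm, $\lambda_i(\cdot)$ for the $i$-th largest eigenvalue, and $\prec$, $\preceq$ for the semidefinite order. For a scalar random variable $Z$, we set $\|Z\|_2\triangleq\E[Z^2]^{1/2}$ and $\sd(Z)\triangleq\Var(Z)^{1/2}$. Logarithms are natural, $Q$ is the Gaussian tail function, $\varPsi$ is the digamma function, and $\Gamma_m(x)\triangleq\pi^{m(m-1)/2}\prod_{i=0}^{m-1}\Gamma(x-i)$. The letter $K$ without a subscript denotes a positive constant that may change from line to line. Constants depend only on the parameters $n_t$, $n_r$, $T$, and $\epsilon$ introduced below.

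\section{System Model}\label{sec:model}
The channel has $n_t$ transmit antennas, $n_r$ receive antennas, and coherence interval $T$. A codeword spans $L$ blocks, and the input $\mathbf X_\ell\in\mathbb C^{T\times n_t}$ in block $\ell$ produces the output
\begin{equation}
\bY_\ell=\mathbf X_\ell\mathbf H_\ell+\mathbf W_\ell,\qquad \ell=1,\ldots,L.
\end{equation}
The matrices $\mathbf H_\ell\in\mathbb C^{n_t\times n_r}$ and $\mathbf W_\ell\in\mathbb C^{T\times n_r}$ are standard Gaussian, mutually independent, and independent of the inputs. Neither terminal observes them. The channel is therefore memoryless across blocks, with probability density function (pdf)
\begin{equation}\label{eq:law}
f(\sY|\sX)=\frac{\exp\bigl(-\tr\bigl(\sY^\He(\Id+\sX\sX^\He)^{-1}\sY\bigr)\bigr)}{\pi^{Tn_r}\det(\Id+\sX\sX^\He)^{n_r}}.
\end{equation}

An input $\sX$ is \emph{admissible} at SNR $\rho$ if $\|\sX\|^2\le T\rho$. An $(L,T,M,\epsilon,\rho)$ code has $M$ codewords, each made of $L$ admissible inputs, and $M$ disjoint decoding sets. For each codeword, the output must fall in the corresponding set with probability at least $1-\epsilon$. If $M^*$ is the largest size of such a code, then the maximum coding rate is
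\begin{equation}
R^*(L,T,\epsilon,\rho)\triangleq\frac{\log M^*}{LT}.
\end{equation}
A USTM input is $\sqrt{T\rho/n_t}\,\bU$, where $\bU\in\mathbb C^{T\times n_t}$ has orthonormal columns and is \emph{isotropic}, i.e., its law is invariant under left multiplication by unitary matrices.

\section{Main Results}\label{sec:main}
\subsection{High-SNR Normal Approximation}
Define
\begin{align}
\tilde I(T,\rho)&\triangleq n_t\Bigl(1-\frac{n_t}{T}\Bigr)\log\frac{T\rho}{e\,n_t}+\frac1T\log\frac{\Gamma_{n_t}(n_t)}{\Gamma_{n_t}(T)}+\Bigl(1-\frac{n_t}{T}\Bigr)\sum_{i=0}^{n_t-1}\varPsi(n_r-i)\\
\tilde V(T)&\triangleq\frac{n_t}{T}\Bigl(1-\frac{n_t}{T}\Bigr)+\Bigl(1-\frac{n_t}{T}\Bigr)^2\sum_{i=0}^{n_t-1}\varPsi'(n_r-i).
\end{align}

\begin{Theorem}[Qi and Koch]\label{thm:main}
Let $n_t\le n_r$, $T\ge n_t+n_r$, and $0<\epsilon<\frac12$. Then $R^*(L,T,\epsilon,\rho)$ is bounded from below and from above by expressions of the form
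\begin{equation}\label{eq:NA}
\tilde I(T,\rho)+K_{\tilde I}(T,\rho)-\sqrt{\frac{\tilde V(T)+K_{\tilde V}(T,\rho)}{L}}\,Q^{-1}(\epsilon)+K_L(L,T,\rho).
\end{equation}
In each bound, $K_{\tilde I}$ and $K_{\tilde V}$ do not depend on $L$ and vanish as $\rho\to\infty$, and there are constants $A$, $L_0$, and $\rho_0$ such that
\begin{equation}\label{eq:KL}
\sup_{\rho\ge\rho_0}|K_L(L,T,\rho)|\le A\frac{\log L}{L},\qquad L\ge L_0.
\end{equation}
\end{Theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

In \cite[Th.~1]{qi}, this result is written as an equality between $R^*$ and \eqref{eq:NA}. As the first paragraph of \cite[Sec.~IV]{qi} indicates, the equality summarizes a lower and an upper bound of this form, each with its own error terms. Theorem~\ref{thm:main} is that statement, for the same range of parameters and with the same uniformity.

A stricter reading would ask for the same $K_{\tilde I}$ and $K_{\tilde V}$ in both bounds. This amounts to an exact normal approximation at each finite SNR, which the argument in \cite{qi} does not give. Our method gives it whenever $T>n_t+n_r$. To our knowledge, the following result is new.

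\begin{Theorem}\label{thm:exact}
Let $n_t\le n_r$, $T>n_t+n_r$, and $0<\epsilon<\frac12$. Let $I_\rho$ and $\sigma_\rho^2$ be the mean and variance of the information density of one block under USTM. For all sufficiently large $\rho$, USTM maximizes the mutual information among distributions on admissible inputs. Moreover, $R^*(L,T,\epsilon,\rho)$ is equal to \eqref{eq:NA}, where
\[
K_{\tilde I}=I_\rho/T-\tilde I(T,\rho)\qquad\text{and}\qquad K_{\tilde V}=\sigma_\rho^2/T^2-\tilde V(T)
\]
vanish as $\rho\to\infty$ and $K_L$ satisfies \eqref{eq:KL}.
\end{Theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

\subsection{The Case $T=n_t+n_r$}
The converse in the arXiv version of \cite{qi} relies on the strict positivity of a quantity $\Theta(T)$ that contains the factor $T-n_t-n_r$. As written, it therefore needs $T>n_t+n_r$. Our proof of Theorem~\ref{thm:main} includes $T=n_t+n_r$ without a separate argument.

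The stricter reading at $T=n_t+n_r$ is proved neither in \cite{qi} nor here. Theorem~\ref{thm:exact} itself does not extend to this case: we show at the end of Appendix~\ref{app:exact} that USTM is not exactly optimal at high SNR when $n_t=n_r=1$ and $T=2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We expand the information density in Section~\ref{sub:dens} and deduce the two bounds in Sections~\ref{sub:low} and~\ref{sub:up}. Throughout, we abbreviate
\[
m\triangleq n_t,\quad n\triangleq n_r,\quad k\triangleq T-m,\quad a\triangleq1+\frac{T\rho}{m},\quad\theta\triangleq1-\frac1a,\quad c\triangleq\log\frac{\Gamma_m(m)}{\Gamma_m(T)},\quad z\triangleq Q^{-1}(\epsilon).
\]
The hypotheses become $m\le n\le k$ and $z>0$. We assume that $a\ge2$, so $\frac12\le\theta<1$.

\subsection{The Information Density}\label{sub:dens}
Since $(\Id+(a-1)\bU\bU^\He)^{-1}=a^{-1}\Id+\theta(\Id-\bU\bU^\He)$, the output pdf under USTM is
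\begin{equation}\label{eq:f}
f(\sY)=\pi^{-Tn}a^{-mn}e^{-\|\sY\|^2/a}\,\E\Bigl[e^{-\theta\|(\Id-\bU\bU^\He)\sY\|^2}\Bigr].
\end{equation}
For every admissible $\sX$, let
\[
\imath(\sX;\bY)\triangleq\log\frac{f(\bY|\sX)}{f(\bY)},\qquad \bY\sim f(\cdot|\sX).
\]
For unitary $\mathsf A$ and $\mathsf B$, we have $f(\mathsf A\sY|\mathsf A\sX\mathsf B)=f(\sY|\sX)$ and $f(\mathsf A\sY)=f(\sY)$. Hence the joint law of $\imath(\sX;\bY)$ and $\bY^\He\bY$ depends only on the singular values $d_1\ge\cdots\ge d_m$ of $\sX$. We may thus take $\sX$ rectangular diagonal and write
\begin{equation}\label{eq:Y}
\bY=\begin{bmatrix}\sS^{1/2}\bG\\ \bN\end{bmatrix},\qquad \sS\triangleq\diag(s_1,\ldots,s_m),\qquad s_i\triangleq1+d_i^2
\end{equation}
where $\bG\in\mathbb C^{m\times n}$ and $\bN\in\mathbb C^{k\times n}$ are independent and standard Gaussian. Let $\bG_i$ be the $i$-th row of $\bG$, and put
\begin{equation}
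p_i\triangleq\frac{s_i}{a},\qquad t\triangleq\sum_{i=1}^m(1-p_i).
\end{equation}
The power constraint gives $0\le t\le m$ and $0<p_i\le m$. USTM inputs have $p_1=\cdots=p_m=1$.

\begin{Lemma}[Wishart matrices]\label{lem:wishart}
Let $\mathbf A\in\mathbb C^{m\times\nu}$ be standard Gaussian, with $\nu\ge m$. Then $\mathbf A\mathbf A^\He$ has pdf $\det(\mathsf R)^{\nu-m}e^{-\tr\mathsf R}/\Gamma_m(\nu)$ on $\mathsf R\succ0$. Its determinant is distributed as a product of independent unit-rate Gamma variables with shapes $\nu,\nu-1,\ldots,\nu-m+1$.
\end{Lemma}
\begin{IEEEproof}
See \cite{goodman1,goodman2}.
\end{IEEEproof}

At high SNR, the fluctuations of the information density are described by
\begin{equation}
\xi\triangleq k\log\det(\bG\bG^\He)-\|\bN\boldsymbol\Pi\|^2,\qquad\boldsymbol\Pi\triangleq\bG^\He(\bG\bG^\He)^{-1}\bG.
\end{equation}
The matrix $\boldsymbol\Pi$ is a projection of rank $m$. Given $\bG$, the variable $\|\bN\boldsymbol\Pi\|^2$ is therefore Gamma with shape $km$, so it is independent of $\bG$. The logarithm of a Gamma variable with shape $\nu$ has mean $\varPsi(\nu)$, variance $\varPsi'(\nu)$, and finite moments of all orders. By Lemma~\ref{lem:wishart}, all moments of $\log\det(\bG\bG^\He)$ and $\xi$ are finite, and
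\begin{equation}\label{eq:I0}
I_0\triangleq km\log a+c+\E[\xi]=T\tilde I(T,\rho)-km\log\theta,\qquad\sigma_0^2\triangleq\Var(\xi)=T^2\tilde V(T)>0.
\end{equation}

\begin{Lemma}\label{lem:exp}
For every admissible $\sX$,
\begin{equation}\label{eq:exp}
\imath(\sX;\bY)=km\log a+c+(k-n)\sum_{i=1}^m\log p_i+\sum_{i=1}^m(p_i-1)\|\bG_i\|^2+\xi+r
\end{equation}
where the remainder $r$ satisfies
\begin{equation}\label{eq:env}
|r|\le K\bigl(1+\|\bG\|^2+\|\bN\|^2+|\log\det(\bG\bG^\He)|\bigr)
\end{equation}
and
\begin{equation}\label{eq:eta}
\eta\triangleq\sup\bigl\{\|r\|_2:\ \sX\text{ admissible},\ s_m\ge\sqrt a\bigr\}\to0\qquad\text{as }\rho\to\infty.
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:exp}.
\end{IEEEproof}

The first three terms on the right-hand side of \eqref{eq:exp} are deterministic. Consequently, the third absolute central moment of $\imath(\sX;\bY)$ is bounded uniformly in $\sX$ and $\rho$.

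\subsection{Lower Bound on $R^*(L,T,\epsilon,\rho)$}\label{sub:low}
We use two standard results, the first of which is stated for USTM.

\begin{Lemma}[Feinstein's bound]\label{lem:fein}
Let $\mathbf X_1,\ldots,\mathbf X_L$ be independent USTM inputs. For every $\gamma>0$,
\[
M^*\ge\gamma\Bigl(\epsilon-\Pr\Bigl[\sum_{\ell=1}^L\imath(\mathbf X_\ell;\bY_\ell)\le\log\gamma\Bigr]\Bigr).
\]
\end{Lemma}
\begin{IEEEproof}
See \cite{feinstein} and \cite[Th.~1]{ppv}.
\end{IEEEproof}

\begin{Lemma}[Berry--Esseen theorem]\label{lem:BE}
Let $\Lambda$ be a sum of independent random variables whose third absolute central moments add up to $\tau$, and let $v\triangleq\sd(\Lambda)>0$. For every real $x$,
\[
\bigl|\Pr[\Lambda\le\E[\Lambda]-vx]-Q(x)\bigr|\le6\tau/v^3.
\]
\end{Lemma}
\begin{IEEEproof}
See \cite[Ch.~XVI.5]{feller}.
\end{IEEEproof}

The summands in Lemma~\ref{lem:fein} are independent copies of $km\log a+c+\xi+r$, with $\|r\|_2\le\eta$. Their mean and standard deviation thus satisfy
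\begin{equation}\label{eq:ustm}
|I_\rho-I_0|\le\eta,\qquad|\sigma_\rho-\sigma_0|\le\eta.
\end{equation}
Take $\rho_0$ so large that $\eta\le\sigma_0/2$ for $\rho\ge\rho_0$. The Berry--Esseen error is then at most $K_1/\sqrt L$ for a constant $K_1$. With
\[
\log\gamma=LI_\rho-\sigma_\rho\sqrt L\,Q^{-1}\Bigl(\epsilon-\frac{K_1+1}{\sqrt L}\Bigr)
\]
Lemma~\ref{lem:fein} gives $M^*\ge\gamma/\sqrt L$. Since $Q^{-1}$ is Lipschitz near $\epsilon$, there is a constant $L_0$ such that
\begin{equation}\label{eq:lower}
\log M^*\ge LI_\rho-z\sigma_\rho\sqrt L-\tfrac12\log L-K,\qquad L\ge L_0,\ \rho\ge\rho_0.
\end{equation}
After division by $LT$, this has the form \eqref{eq:NA}, by \eqref{eq:I0} and \eqref{eq:ustm}.

\subsection{Upper Bound on $R^*(L,T,\epsilon,\rho)$}\label{sub:up}
The next lemma reduces the converse to conditions on a single block. An input may lower the standard deviation of the information density, provided that it pays for this quadratically in the mean.

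\begin{Lemma}\label{lem:conv}
Let $q$ be a positive pdf on $\mathbb C^{T\times n}$, and let $\jmath\triangleq\log\bigl(f(\bY|\sX)/q(\bY)\bigr)$ with $\bY\sim f(\cdot|\sX)$. Let $J\in\mathbb R$, $B>0$, and $\sigma\ge1/B$. Suppose that for every admissible $\sX$ there is a $\Delta(\sX)\ge0$ such that
\begin{equation}\label{eq:cond}
\E[\jmath]\le J-\Delta(\sX),\qquad\sd(\jmath)\ge\sigma-B\sqrt{\Delta(\sX)},\qquad\E\bigl[|\jmath-\E[\jmath]|^3\bigr]\le B.
\end{equation}
Then, with $K$ and $L_0$ depending only on $B$ and $\epsilon$,
\[
\log M^*\le LJ-z\sigma\sqrt L+\tfrac12\log L+K,\qquad L\ge L_0.
\]
\end{Lemma}
\begin{IEEEproof}
Fix a codeword $(\sX_1,\ldots,\sX_L)$. Let $\Lambda$ be the sum of the $L$ corresponding variables $\jmath$, let $v\triangleq\sd(\Lambda)$, and let $u\triangleq(\sum_\ell\Delta(\sX_\ell))^{1/2}$. By \eqref{eq:cond} and the triangle inequality in $\mathbb R^L$,
\begin{equation}\label{eq:uv}
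\E[\Lambda]\le LJ-u^2,\qquad\sigma\sqrt L-Bu\le v\le B^{1/3}\sqrt L.
\end{equation}
We claim that, for $L\ge L_0$ and with probability at least $\epsilon+1/\sqrt L$,
\begin{equation}\label{eq:claim}
\Lambda-\E[\Lambda]\le-z\sigma\sqrt L+K(1+u).
\end{equation}
If $v\ge\sigma\sqrt L/2$, then the Berry--Esseen error is at most $48B^4/\sqrt L$. With the required probability,
\[
\Lambda-\E[\Lambda]\le-v\,Q^{-1}\Bigl(\epsilon+\frac{48B^4+1}{\sqrt L}\Bigr)\le-zv+K\le-z\sigma\sqrt L+zBu+K.
\]
If $v<\sigma\sqrt L/2$, then $\sigma\sqrt L\le2Bu$. By Chebyshev's inequality, with probability at least $3/4\ge\epsilon+1/\sqrt L$,
\[
\Lambda-\E[\Lambda]\le\sigma\sqrt L\le-z\sigma\sqrt L+2(1+z)Bu.
\]
This proves \eqref{eq:claim}.

The quadratic $K(1+u)-u^2$ is bounded above. Hence \eqref{eq:uv} and \eqref{eq:claim} give a threshold $\log\gamma=LJ-z\sigma\sqrt L+K$, common to all codewords, for which $\Pr[\Lambda\le\log\gamma]\ge\epsilon+1/\sqrt L$. The decoding set $\mathcal D$ of the codeword has probability at least $1-\epsilon$, so
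\[
\frac1{\sqrt L}\le\Pr\bigl[(\bY_1,\ldots,\bY_L)\in\mathcal D,\ \Lambda\le\log\gamma\bigr]\le\gamma\int_{\mathcal D}\prod_{\ell=1}^Lq(\sY_\ell)\,\mathrm d\sY_\ell.
\]
Summing over the $M$ disjoint decoding sets yields $M\le\gamma\sqrt L$.
\end{IEEEproof}

\subsubsection{Choice of the auxiliary pdf}
The remainder $r$ need not be small when $s_m<\sqrt a$. We compensate by giving extra weight to the event
\[
\mathcal E\triangleq\bigl\{\sY:\lambda_m(\sY^\He\sY)\le\sqrt a\bigr\}.
\]
Let $\omega\triangleq\Pr[\bY\in\mathcal E]$, which depends on the input $\sX$.

Suppose that $s_m<\sqrt a$. The first $m-1$ rows in \eqref{eq:Y} contribute a matrix of rank less than $m$ to $\bY^\He\bY$. By Weyl's inequality,
\[
\lambda_m(\bY^\He\bY)\le s_m\|\bG_m\|^2+\|\bN\|^2\le\sqrt a\,\bigl(\|\bG_m\|^2+\|\bN\|^2\bigr).
\]
Thus $\omega$ is at least the positive constant $\Pr[\|\bG_m\|^2+\|\bN\|^2\le1]$. Since $\|r\|_2\le K$ by \eqref{eq:env}, and $\|r\|_2\le\eta$ when $s_m\ge\sqrt a$, there is a constant $b>0$ such that
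\begin{equation}\label{eq:rb}
\|r\|_2\le\eta+b\,\omega\qquad\text{for every admissible }\sX.
\end{equation}
We choose
\[
q(\sY)\triangleq f(\sY)\exp\bigl((b+1)\mathds 1\{\sY\in\mathcal E\}-\kappa\bigr)
\]
where $\kappa$ normalizes $q$. Under USTM, $\bY^\He\bY\succeq a\,\bG^\He\bG$, and $\bG$ has rank $m$ almost surely. Therefore
\[
\int_{\mathcal E}f(\sY)\,\mathrm d\sY\le\Pr\bigl[\lambda_m(\bG^\He\bG)\le a^{-1/2}\bigr]\to0
\]
and $\kappa\to0$ as $\rho\to\infty$.

\subsubsection{Verification of \eqref{eq:cond}}
We have $\jmath=\imath(\sX;\bY)-(b+1)\mathds 1\{\bY\in\mathcal E\}+\kappa$, so the third absolute central moment of $\jmath$ is uniformly bounded. Set $\Delta\triangleq t+\omega$. Since $k\ge n$ and $\sum_i\log p_i\le-t\le0$, it follows from \eqref{eq:exp} and \eqref{eq:rb} that
\[
\E[\jmath]\le I_0-nt+(\eta+b\,\omega)-(b+1)\omega+\kappa\le I_0+\eta+\kappa-\Delta.
\]

The variable $\xi$ is unchanged when the rows of $\bG$ are permuted, so $\Cov(\|\bG_i\|^2,\xi)$ does not depend on $i$. By the Cauchy--Schwarz inequality and $\sd(\|\bG_1\|^2)=\sqrt n$,
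\begin{equation}\label{eq:cov}
\sd\Bigl(\xi+\sum_i(p_i-1)\|\bG_i\|^2\Bigr)\ge\frac{1}{\sigma_0}\Cov\Bigl(\xi+\sum_i(p_i-1)\|\bG_i\|^2,\xi\Bigr)=\sigma_0-t\,\frac{\Cov(\|\bG_1\|^2,\xi)}{\sigma_0}\ge\sigma_0-t\sqrt n.
\end{equation}
The triangle inequality for $\sd(\cdot)$, together with $t\le m$ and $\omega\le1$, now gives
\[
\sd(\jmath)\ge\sigma_0-t\sqrt n-(\eta+b\,\omega)-(b+1)\sqrt\omega\ge\sigma_0-\eta-K\sqrt\Delta.
\]

Lemma~\ref{lem:conv} thus applies with $J=I_0+\eta+\kappa$, $\sigma=\sigma_0-\eta\ge\sigma_0/2$, and a constant $B$. It yields
\begin{equation}\label{eq:upper}
\log M^*\le L(I_0+\eta+\kappa)-z(\sigma_0-\eta)\sqrt L+\tfrac12\log L+K,\qquad L\ge L_0,\ \rho\ge\rho_0.
\end{equation}
Both $\eta$ and $\kappa$ are independent of $L$ and vanish as $\rho\to\infty$. By \eqref{eq:I0}, division by $LT$ gives a bound of the form \eqref{eq:NA}. This proves Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}
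Both halves of the high-SNR normal approximation follow from the expansion \eqref{eq:exp}, which also shows where each hypothesis enters. The condition $n_t\le n_r$ makes the limiting Gaussian integral finite. The condition $T\ge n_t+n_r$ makes the term $(k-n)\sum_i\log p_i$ nonpositive. When $T>n_t+n_r$, this term is strictly concave in the powers, and USTM is exactly optimal at large finite SNR. Whether an exact normal approximation with remainder \eqref{eq:KL} holds at $T=n_t+n_r$ is left open.

\appendices

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}
\subsection{An Isotropic Subspace Is Uniform on a Ball}
Let $\mathcal B\triangleq\{\sZ\in\mathbb C^{k\times m}:\sZ\sZ^\He\prec\Id\}$ be the set of matrices of spectral norm less than one. We show that $\mathcal B$ has volume $\pi^{km}e^c$, and that the column space of $\bU$ has the same law as that of
\begin{equation}\label{eq:chart}
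\begin{bmatrix}(\Id-\bZ^\He\bZ)^{1/2}\\ \bZ\end{bmatrix},\qquad\bZ\text{ uniform on }\mathcal B.
\end{equation}

Let $\mathbf A_1\in\mathbb C^{m\times m}$ and $\mathbf A_2\in\mathbb C^{k\times m}$ be independent and standard Gaussian, and let $\mathbf R\triangleq\mathbf A_1^\He\mathbf A_1+\mathbf A_2^\He\mathbf A_2$. We may take $\bU$ to have upper block $\mathbf A_1\mathbf R^{-1/2}$ and lower block $\bZ_0\triangleq\mathbf A_2\mathbf R^{-1/2}$. By Lemma~\ref{lem:wishart} with $\nu=m$, the pair $(\mathbf R,\mathbf A_2)$ has pdf $e^{-\tr\mathsf R}/(\pi^{km}\Gamma_m(m))$ on $\mathsf A_2^\He\mathsf A_2\prec\mathsf R$. Hence $(\mathbf R,\bZ_0)$ has pdf
\[
\frac{\det(\mathsf R)^k\,e^{-\tr\mathsf R}}{\pi^{km}\Gamma_m(m)},\qquad\mathsf R\succ0,\ \sZ_0\in\mathcal B.
\]
Integrating over $\mathsf R$, using Lemma~\ref{lem:wishart} with $\nu=T$, shows that $\bZ_0$ has the constant pdf $\pi^{-km}e^{-c}$ on $\mathcal B$.

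The upper block of $\bU$ has polar decomposition $\mathbf O(\Id-\bZ_0^\He\bZ_0)^{1/2}$ with $\mathbf O$ unitary. Replacing $\mathbf A_1$ by $\mathsf V\mathbf A_1$, for a fixed unitary $\mathsf V$, preserves the law of $(\mathbf A_1,\mathbf A_2)$ and maps $(\mathbf O,\bZ_0)$ to $(\mathsf V\mathbf O,\bZ_0)$. So $\mathbf O$ is Haar distributed and independent of $\bZ_0$. It follows that $\bZ\triangleq\bZ_0\mathbf O^\He$ is uniform on $\mathcal B$, and $\bU\mathbf O^\He$ is the matrix in \eqref{eq:chart}.

\subsection{An Exact Formula for the Remainder}
The $k$ rows of $[\,-\bZ,\ (\Id-\bZ\bZ^\He)^{1/2}\,]$ are orthonormal and annihilate the matrix in \eqref{eq:chart}. For the output \eqref{eq:Y}, the expectation over $\bU$ in \eqref{eq:f} is therefore
\[
\frac{e^{-c}}{\pi^{km}}\int_{\mathcal B}\exp\Bigl(-\theta\bigl\|\sZ\sS^{1/2}\bG-(\Id-\sZ\sZ^\He)^{1/2}\bN\bigr\|^2\Bigr)\,\mathrm d\sZ=e^{-c}\det(\sS)^{-k}F
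\]
where we replaced $\sZ$ by $\sZ\sS^{-1/2}$ and defined
\begin{equation}\label{eq:F}
F\triangleq\frac1{\pi^{km}}\int\mathds 1\{\sZ\sS^{-1}\sZ^\He\prec\Id\}\exp\Bigl(-\theta\bigl\|\sZ\bG-(\Id-\sZ\sS^{-1}\sZ^\He)^{1/2}\bN\bigr\|^2\Bigr)\,\mathrm d\sZ.
\end{equation}
Thus \eqref{eq:law} and \eqref{eq:f} read
\begin{align*}
\log\bigl(\pi^{Tn}f(\bY|\sX)\bigr)&=-n\log\det\sS-\|\bG\|^2-\|\bN\|^2\\
\log\bigl(\pi^{Tn}f(\bY)\bigr)&=-mn\log a-\sum_ip_i\|\bG_i\|^2-\frac{\|\bN\|^2}{a}-c-k\log\det\sS+\log F.
\end{align*}
Subtracting, and using $\log\det\sS=m\log a+\sum_i\log p_i$, we obtain \eqref{eq:exp} with
\begin{equation}\label{eq:r}
r=-\log F-\theta\|\bN\|^2-\xi.
\end{equation}

\subsection{Proof of \eqref{eq:env} and \eqref{eq:eta}}
We use the Gaussian integral
\begin{equation}\label{eq:gauss}
\frac1{\pi^{km}}\int e^{-\beta\|\sZ\bG\|^2}\,\mathrm d\sZ=\beta^{-km}\det(\bG\bG^\He)^{-k},\qquad\beta>0.
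\end{equation}
The square root in \eqref{eq:F} has spectral norm at most one, and $\frac12\le\theta<1$. By the inequality $\|\mathsf A+\mathsf B\|^2\le2\|\mathsf A\|^2+2\|\mathsf B\|^2$, the integrand is everywhere at most
\begin{equation}\label{eq:dom}
\exp\bigl(\|\bN\|^2-\tfrac14\|\sZ\bG\|^2\bigr).
\end{equation}
On $\mathcal B$, the indicator equals one because $\sS\succeq\Id$, and the integrand is at least $\exp(-2\|\bG\|^2-2\|\bN\|^2)$. Hence
\[
c-2\|\bG\|^2-2\|\bN\|^2\le\log F\le km\log4+\|\bN\|^2-k\log\det(\bG\bG^\He).
\]
Together with \eqref{eq:r}, this gives \eqref{eq:env}.

Now take any sequence of SNRs tending to infinity and any admissible inputs with $s_m\ge\sqrt a$. Then $\theta\to1$ and $\sS^{-1}\to0$. For fixed $(\bG,\bN)$ with $\bG$ of rank $m$, the integrand in \eqref{eq:F} tends pointwise to $\exp(-\|\sZ\bG-\bN\|^2)$ and is dominated by \eqref{eq:dom}. By Pythagoras' theorem,
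\[
\|\sZ\bG-\bN\|^2=\bigl\|\bigl(\sZ-\bN\bG^\He(\bG\bG^\He)^{-1}\bigr)\bG\bigr\|^2+\|\bN\|^2-\|\bN\boldsymbol\Pi\|^2.
\]
Dominated convergence and \eqref{eq:gauss} give $\log F\to-\|\bN\|^2-\xi$, so $r\to0$ almost surely. The bound \eqref{eq:env} is square integrable, so $\|r\|_2\to0$, again by dominated convergence. The sequence was arbitrary, which proves \eqref{eq:eta}.

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
Here $k-n\ge1$. We verify \eqref{eq:cond}, for all sufficiently large $\rho$ and a constant $B$, with
\[
q=f,\qquad J=I_\rho,\qquad\sigma=\sigma_\rho,\qquad\Delta=\frac{\delta^2}{4m^2},\qquad\text{where }\delta\triangleq\Bigl(\sum_i(p_i-1)^2\Bigr)^{1/2}.
\]
This suffices. Indeed, Lemma~\ref{lem:conv} then matches \eqref{eq:lower} up to $\log L+K$, and $K_{\tilde I}$ and $K_{\tilde V}$ vanish as $\rho\to\infty$ by \eqref{eq:I0} and \eqref{eq:ustm}. Furthermore, since relative entropy is nonnegative, every distribution on admissible inputs has $I(\mathbf X;\bY)\le\E[\imath(\mathbf X;\bY)]\le I_\rho$, with equality for USTM.

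The third-moment condition was noted after Lemma~\ref{lem:exp}. Write $\imath$ for $\imath(\sX;\bY)$, and let $r_0(\bG,\bN)$ be the remainder \eqref{eq:r} for $\sS=a\Id$, so that $\|r_0\|_2\le\eta$. Taylor's theorem gives $\log x\le x-1-(x-1)^2/(2m^2)$ for $0<x\le m$. By \eqref{eq:exp},
\begin{align}
\E[\imath]-I_\rho&=(k-n)\sum_i\log p_i-nt+\E[r-r_0]\label{eq:gap1}\\
&\le-t-2\Delta+\E[r-r_0].\label{eq:gap2}
\end{align}

\subsection{Inputs with $\delta>1/2$}
In this case $\Delta\ge1/(16m^2)$, so the second condition in \eqref{eq:cond} holds for any $B\ge4m\sigma_\rho$. If $s_m\ge\sqrt a$, then $\E[r-r_0]\le2\eta\le\Delta$ for large $\rho$, and \eqref{eq:gap2} gives the first condition. If $s_m<\sqrt a$, then $\sum_i\log p_i\le m\log m-\frac12\log a$, which tends to $-\infty$. Since $\E[r-r_0]$ and $\Delta$ are uniformly bounded, the first condition follows from \eqref{eq:gap1}.

\subsection{Inputs with $\delta\le1/2$}
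Let $\mathsf P\triangleq\diag(p_1,\ldots,p_m)$. Replacing $\sZ$ by $\sZ\mathsf P^{1/2}$ in \eqref{eq:F} shows that $F$ equals $\det(\mathsf P)^k$ times its value for $\sS=a\Id$ at $(\mathsf P^{1/2}\bG,\bN)$. Also, $\xi(\mathsf P^{1/2}\bG,\bN)=\xi(\bG,\bN)+k\log\det\mathsf P$. It follows from \eqref{eq:r} that
\begin{equation}\label{eq:scale}
r=r_0(\mathsf P^{1/2}\bG,\bN).
\end{equation}
We can therefore move the dependence on $p=(p_1,\ldots,p_m)$ into the Gaussian law. The density of the law of $\mathsf P^{1/2}\bG$ with respect to that of $\bG$ is
\[
w_p(\bG)=\prod_{i=1}^mp_i^{-n}\exp\bigl((1-1/p_i)\|\bG_i\|^2\bigr).
\]
On the ball $\delta\le1/2$, this function and its first two derivatives in $p$ are bounded by $K(1+\|\bG\|^4)e^{\|\bG\|^2/3}$, which is square integrable. By Taylor's theorem,
\[
\Bigl\|w_p-1-\sum_i(p_i-1)\bigl(\|\bG_i\|^2-n\bigr)\Bigr\|_2\le K\delta^2.
\]
By \eqref{eq:F} and \eqref{eq:r}, $r_0$ is unchanged when the rows of $\bG$ are permuted, so $\E[r_0(\|\bG_i\|^2-n)]$ does not depend on $i$. The Cauchy--Schwarz inequality yields
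\[
\bigl|\E[r-r_0]\bigr|=\bigl|\E[r_0(w_p-1)]\bigr|\le K\eta\,(t+\delta^2).
\]
For large $\rho$, this is at most $t+\Delta$, and \eqref{eq:gap2} gives the first condition in \eqref{eq:cond}.

For the second condition, let $h_p\triangleq\xi+r_0+\log w_p$, viewed as a function of $(\bG,\bN)$. By \eqref{eq:exp} and \eqref{eq:scale}, we have $\imath=km\log a+c+h_p(\mathsf P^{1/2}\bG,\bN)$. Hence
\[
\Var(\imath)=\E[h_p^2w_p]-\E[h_pw_p]^2.
\]
By \eqref{eq:env}, the fourth moments of $h_p$ and of its gradient in $p$ are bounded uniformly in $\rho$ on the ball $\delta\le1/2$. Differentiating under the expectation and using the Cauchy--Schwarz inequality, we find that the right-hand side has a uniformly bounded gradient on this ball. At the center it equals $\sigma_\rho^2$. Thus $|\Var(\imath)-\sigma_\rho^2|\le K\delta$ and, since $\sigma_\rho\ge\sigma_0/2$, we get $|\sd(\imath)-\sigma_\rho|\le K\sqrt\Delta$. This proves Theorem~\ref{thm:exact}.

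\subsection{The Strict Inequality Is Needed}
Let $m=n=1$ and $T=2$. Then $\|(\Id-\bU\bU^\He)\sY\|^2/\|\sY\|^2$ is uniform on $[0,1]$. With $y\triangleq\|\bY\|^2$, equation \eqref{eq:f} gives
\[
\imath(0;\bY)=\log a-\theta y+\log(\theta y)-\log(1-e^{-\theta y}).
\]
For the zero input, $y$ is Gamma with shape $2$. Since $I_0=\log a+\varPsi(2)-2$, we obtain
\[
\E[\imath(0;\bY)]-I_\rho\to-\E[\log(1-e^{-y})]>0\qquad\text{as }\rho\to\infty.
\]
The left-hand side is the derivative of the mutual information when mass is moved from USTM to the zero input. So USTM does not achieve capacity at large $\rho$.

\begin{thebibliography}{99}
\bibitem{hayashi}
M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp. 4947--4966, 2009.

\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp. 2307--2359, 2010.

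\bibitem{collins}
A.~Collins and Y.~Polyanskiy, ``Coherent multiple-antenna block-fading channels at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp. 380--405, 2019.

\bibitem{zheng}
L.~Zheng and D.~N.~C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, pp. 359--383, 2002.

\bibitem{yang}
W.~Yang, G.~Durisi, and E.~Riegler, ``On the capacity of large-MIMO block-fading channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~2, pp. 117--132, 2013.

\bibitem{hochwald}
B.~M. Hochwald and T.~L. Marzetta, ``Unitary space-time modulation for multiple-antenna communications in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, pp. 543--564, 2000.

\bibitem{lancho}
A.~Lancho, T.~Koch, and G.~Durisi, ``On single-antenna Rayleigh block-fading channels at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~1, pp. 496--519, 2020.

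\bibitem{qi}
C.~Qi and T.~Koch, ``On noncoherent multiple-antenna Rayleigh block-fading channels at finite blocklength,'' arXiv:2503.01504, 2025.

\bibitem{zyczkowski}
K.~\.Zyczkowski and H.-J. Sommers, ``Truncations of random unitary matrices,'' \emph{J. Phys. A}, vol.~33, pp. 2045--2057, 2000.

\bibitem{forrester}
P.~J. Forrester, ``Quantum conductance problems and the Jacobi ensemble,'' \emph{J. Phys. A}, vol.~39, pp. 6861--6870, 2006, arXiv:math-ph/0601024.

\bibitem{lapidoth}
A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, pp. 2426--2467, 2003.

\bibitem{goodman1}
N.~R. Goodman, ``Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction),'' \emph{Ann. Math. Statist.}, vol.~34, no.~1, pp. 152--177, 1963.

\bibitem{goodman2}
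N.~R. Goodman, ``The distribution of the determinant of a complex Wishart distributed matrix,'' \emph{Ann. Math. Statist.}, vol.~34, no.~1, pp. 178--180, 1963.

\bibitem{feinstein}
A.~Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, pp. 2--22, 1954.

\bibitem{feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. New York: Wiley, 1971.
\end{thebibliography}
\end{document}
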